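\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P^2}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\Se}{\mathsf S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\RG}{R\Gamma}
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\subs}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
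\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\begin{document}

\title{Holomorphic quantization and moduli of sheaves on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the universal sheaf embeds the derived category of $\PP$ into that of a fine moduli space $M$ of stable sheaves if and only if $M$ has Picard number two. In that case all small deformations of $M$ come from noncommutative planes. The proof applies the holomorphic quantization formula on both sides of every wall, and computes its defect where it fails.
\end{abstract}

\sect{\S 0. Introduction and main results}

Let $v\in K_0(\PP)$ be a primitive class of sheaves on the complex projective plane, with support of dimension one or two. Gieseker semistable sheaves of class $v$ are then stable. Their moduli space $M$ is a smooth projective variety, and there is a universal sheaf $\cE$ on $\PP\times M$. We suppose that $\dim M>0$. If $p_1,p_2$ are the two projections, $\cE$ defines the Fourier--Mukai functor
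$$\Phi_\cE:D^b(\PP)\longrightarrow D^b(M),\qquad F\longmapsto Rp_{2*}(p_1^*F\otimes\cE).\eqno(0.1)$$

The Picard number of $M$ is one or two. In rank $r>0$ it is two exactly when $M$ has positive height in the sense of Dr\'ezet [D], for instance when $c_1^2-2r\,{\rm ch}_2>2r^2$. In rank zero it is two exactly when the supports have degree at least three [LP]. Our first result decides when (0.1) is an embedding.

\stat{Theorem 0.1.}{The functor $\Phi_\cE$ is fully faithful if and only if $M$ has Picard number two. If the Picard number is one, then the kernel of $\Phi_\cE$ is generated by one exceptional bundle, and $\Phi_\cE$ is fully faithful on the quotient of $D^b(\PP)$ by this kernel.}

For bundles of coprime rank and degree on a curve of genus at least two, the corresponding functor is always fully faithful; see [LM] and the references there. On the plane, Krug and Sosna [KS] proved full faithfulness in rank one, that is, for Hilbert schemes of at least two points. Belmans, Fu and Raedschelders [BFR, Remark 30] observed that the deformations of any other $M$ could be computed if (0.1) were known to be fully faithful. Reede [R] then found an example in which it is not, and Belmans, Brecan, Franzen, Petrella and Reineke [BBFPR] showed that it never is in height zero. As far as we know, the general case of positive height, and that of one-dimensional sheaves, have remained open.

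We start from the form of ``quantization commutes with reduction'' due to Teleman [T], Braverman [Br] and Zhang [Z]. In the version of [Z], restriction to the reduction is an isomorphism on invariant cohomology in every degree, provided that the coefficient bundle has nonnegative weights at the critical points of the norm square of the moment map. We need the isomorphism, and not only the Morse inequalities of [TZ], because we cross a wall by using the formula once in each direction. The formula is used here in its algebraic form. The framing in Section 1 resembles the device in [Z] of shifting a singular reduction to a nearby regular one.

Our coefficients have a weight $-1$, so the formula can fail. We show that it fails only along strata of codimension at most one, and we compute what these strata contribute. Quantization has been applied to universal bundles before: on curves in [LM], and for quivers without relations in [BBFPR] and [BP]. For quivers one compares the moduli space with a single affine space. The representation scheme that describes sheaves on $\PP$ is singular, and we replace that comparison by an induction through all the walls.

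The second result is an analogue for the plane of the theorem of Narasimhan and Ramanan [NR] on curves. For Hilbert schemes, see Nevins--Stafford [NS], Hitchin [H] and [BFR].

\stat{Theorem 0.2.}{If $M$ has Picard number two, then
$$H^0(M,T_M)\cong H^0(\PP,T_{\PP}),\qquad H^1(M,T_M)\cong H^0(\PP,\cO(3)),\eqno(0.2)$$
and $H^i(M,T_M)=0$ for $i\ge2$. Thus the Kuranishi space of $M$ is smooth of dimension ten. Every small deformation of $M$ is a moduli space of stable modules over a deformation of the Beilinson algebra, that is, a moduli space on a noncommutative plane.}

Section 1 collects what we need about Bridgeland moduli on $\PP$. Section 2 states a more general result, Theorem 2.3, which allows all classes and singular reductions, and establishes the quantization formula at a wall. Theorem 2.3 is proved in Section 3, and Theorems 0.1 and 0.2 in Section 4.

\sect{\S 1. Moduli of semistable objects}

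In a) we fix notation and recall known facts. In b) we prove two vanishing statements. In c) we obtain the Picard group and the cohomology of $\cO$ by passing to a regular reduction.

\subs{a). Semicircles and walls}

Put $\cD=D^b(\PP)$, with Serre functor $\Se F=F(-3)[2]$. Write $(r,c,d)$ for the rank, the degree and ${\rm ch}_2$ of a class, and put $\delta=c^2-2rd\in\mathbb Z$. We call a class $w$ {\it rigid} if $\chi(w,w)>0$. For $s\in\mathbb R$ and $t>0$, set
$$m=c-sr,\qquad \theta=d-sc+\tfrac12(s^2-t^2)r.\eqno(1.1)$$
Let $\sigma_{s,t}$ be the Bridgeland stability condition with central charge $-\theta+\sqrt{-1}\,m$ whose heart is the tilt of ${\rm Coh}\,\PP$ at slope $s$. Let $\cP_{s,t}$ be the abelian category of semistable objects of phase $1/2$. Its nonzero objects have $\theta=0$ and $m>0$. Let $C_{s,t}$ be the open semicircle in the upper half plane with centre $(s,0)$ and radius $t$.

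We use the following standard facts; see [ABCH], [LZ], [MS], and [W] for rank zero.

\begin{itemize}
\item[(P1)] The family $\sigma_{s,t}$ is continuous. Semistable objects have $\delta\ge0$, and line bundles are stable. At each point $(s',t')$ of $C_{s,t}$, the category $\cP_{s,t}$ consists of the $\sigma_{s',t'}$-semistable objects of the heart whose slope $\theta/m$ at that point is $s-s'$.

\item[(P2)] For a suitable integer $k$, identify complexes
$$V_1\otimes\cO(k-1)\to V_2\otimes\cO(k)\to V_3\otimes\cO(k+1)$$
with modules over the Beilinson algebra $A$. Then a shift of $\cP_{s,t}$ is the category of modules that are semistable in King's sense [K] for the weight $\pm\theta$. The same $k$, shift and sign serve for nearby $(s,t)$.
\end{itemize}

Let $v$ be the class of a nonzero object of some $\cP_{s,t}$. For every $t>0$ there is a unique $s$ with $\theta(v)=0<m(v)$. Let $\fM_t(v)$ be the stack of objects of $\cP_{s,t}$ of class $v$. By (P2) it is a quotient stack of finite type with a projective moduli space $M_t(v)$. We call $t$ a {\it wall} for $v$ if some object of $\fM_t(v)$ has a Jordan--H\"older factor whose class is not proportional to $v$. The walls form a discrete subset of $(0,\infty)$, and $\fM_t(v)$ is constant between them.

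\begin{itemize}
\item[(P3)] If $v$ is the class of a pure sheaf of dimension one or two, then for $t\gg0$ the stack $\fM_t(v)$ is that of Gieseker semistable sheaves.
\end{itemize}

On classes with $\theta=0$, the Riemann--Roch formula gives
$$\delta=m^2-t^2r^2,\qquad \chi(w,w')=(1+t^2)rr'-mm'+\tfrac32(rm'-r'm).\eqno(1.2)$$
Note that $rm'-r'm=rc'-r'c$ is an integer.

We also use two theorems about $\cD$. An exceptional object is determined up to shift by its class [GR]. Every admissible subcategory $\cC$ is generated by part of a full exceptional collection [P]. We write $\rk\cC\le3$ for the rank of $K_0(\cC)$.

\subs{b). Vanishing statements}

The next lemma and part (i) of its corollary are essentially due to Li and Zhao [LZ].

\stat{Lemma 1.1.}{Suppose that each endpoint of $C_{s',t'}$ lies strictly to the left of the corresponding endpoint of $C_{s,t}$. Then $\Hom(E[j],E')=0$ for $E\in\cP_{s,t}$, $E'\in\cP_{s',t'}$ and $j\ge0$.}

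\pf At a point of a semicircle $C$, the objects of the corresponding category $\cP$ have a common phase, which we call the phase of $C$. Fix a nonzero object $F$, and consider the points of $C$ at which its smallest Harder--Narasimhan phase equals the phase of $C$. This set is closed by continuity. It is also open: the last factor of $F$ lies in $\cP$ and stays there by (P1), while the other factors keep larger phases nearby. So the sign of the difference of the two phases is constant along $C$.

Join $C_{s,t}$ to $C_{s',t'}$ by a finite chain of semicircles, each crossing the next and having its centre further to the right. At a crossing point, the semicircle with the larger centre has the larger phase, by (P1). Hence along $C_{s',t'}$ all the phases of $E$ exceed that of $E'$. \qed

\stat{Corollary 1.2.}{{\rm(i)} If $E,E'\in\cP_{s,t}$, then $\Ext^i(E,E')=0$ for $i\ne0,1$. In particular $\fM_t(v)$ is smooth of dimension $-\chi(v,v)$.

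{\rm(ii)} If $t<1/2$, then every nonzero object of $\cP_{s,t}$ has a rigid class.}

\pf Since $E(-3)\in\cP_{s-3,t}$, (i) follows from Lemma 1.1 and Serre duality.

For (ii), let $E\in\cP_{s,t}$, and let $n$ be an integer with $s+t<n<s-t+3$. The bundle $\cO(n)$ belongs to the category of any semicircle with right endpoint $n$. Similarly $\cO(n-3)[1]$ belongs to that of any semicircle with left endpoint $n-3$. So Lemma 1.1 gives $\Ext^i(\cO(n),E)=0$ for $i\le0$ and, by Serre duality, for $i\ge1$. When $t<1/2$ this applies to two consecutive integers $n$ and $n+1$. Hence $E$ is a sum of shifts of $\cO(n-1)$. \qed

\subs{c). Passing to a regular reduction}

Let $\fX$ be a nonempty open substack of $\fM_t(v)$, with universal object $\cE$. Below, $\RHom$ of two families is taken along $\PP$, and is a perfect complex on the base. Put
$$\Phi F=\RHom(F,\cE),\qquad \lambda(F)=\det\Phi F,\qquad \rho(\fX)=\dim_\QQ\Pic(\fX)\otimes\QQ.\eqno(1.3)$$

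\stat{Proposition 1.7.}{Let $\fM=\fM_t(v)$ be nonempty. Then $\fM$ is irreducible, $\RG(\fM,\cO)=\CC$, and $\lambda:K_0(\PP)\otimes\QQ\to\Pic(\fM)\otimes\QQ$ is onto. If $v$ is not rigid and $t$ is not a wall, then $\rho(\fM)\ge2$.}

\pf Use (P2), and let $\cU=\cU_1\oplus\cU_2\oplus\cU_3$ be the universal $A$-module. Up to a common shift, the $\cU_i$ are the images under $\Phi$ of the indecomposable projective modules.

Fix $N>0$. In the total space of $\cU^{\oplus N}$, let $\widetilde M$ be the open set of tuples $(V,u_1,\dots,u_N)$ such that no proper submodule of $V$ with $\theta=0$ contains all the $u_j$. These tuples are modules over the algebra $\widetilde A$ obtained by adding a framing vertex to $A$. They are exactly the semistable modules for a small shift of $\theta$, and they are all stable [ER]. So $\widetilde M$ is a smooth projective fine moduli space. The submodules of $V$ form a family whose dimension does not depend on $N$. Hence the complement of $\widetilde M$ has arbitrarily large codimension for $N$ large.

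For two framed modules there is a triangle
$$\RHom_{\widetilde A}(\widetilde V,\widetilde V')\to\RHom_A(V,V')\oplus\CC\to (V')^{\oplus N}.$$
By Corollary 1.2, the first term has cohomology only in degrees $0$ and $1$. On $\widetilde M\times\widetilde M$ it is therefore represented by a map of vector bundles. This map fails to be injective exactly along the diagonal, which has the expected codimension.

We now argue as in [ES] and [KW]. By the Porteous formula, a positive combination of the components of the diagonal is a polynomial in Chern classes of the $\cU_i$ pulled back from the two factors. So these Chern classes generate $H^*(\widetilde M,\QQ)$. It follows that $\widetilde M$ is connected, that $H^q(\widetilde M,\cO)=0$ for $q>0$, and that the $\det\cU_i$ span $\Pic(\widetilde M)\otimes\QQ$. For fixed $q$ and large $N$, we have $\Pic\fM=\Pic\widetilde M$, and $H^q(\fM,\cO)$ is a direct summand of $H^q(\widetilde M,\cO)$. This proves the first three assertions.

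If $v$ is not rigid and $t$ is not a wall, a stable factor of an object of $\fM$ has a class $w$ with $\chi(w,w)\le0$. It moves in a family of dimension $1-\chi(w,w)>0$, so $\dim M_t(v)>0$. An ample class on $M_t(v)$, and a class $\lambda(F)$ on which scalars act nontrivially, are then independent. \qed

\sect{\S 2. The quantization formula at a wall}

In a) we state the general theorem. In b) we give the weight criterion for the quantization formula. In c) we determine the strata that violate it, and in d) we compute their effect.

\subs{a). The general theorem}

Let $\fX$ be as in (1.3). For $F\in\cD$, put
$$\Psi F=\RG\big(\fX,(\Phi F)^\vee\otimes\cE\big),$$
a complex of quasi-coherent sheaves on $\PP$. Then
$$\RHom(F',\Psi F)=\RHom_\fX(\Phi F,\Phi F').\eqno(2.1)$$
The identity of $\Phi F$ gives a map $\eta_F:F\to\Psi F$. It is an isomorphism for all $F$ exactly when the contravariant functor $\Phi$ is fully faithful. These constructions commute with restriction to open substacks, and we indicate the stack by a subscript when necessary.

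\stat{Definition 2.1.}{We call $\fX$ good if there is an admissible subcategory $\cC\subset\cD$ such that every point of $\fX$ lies in $\cC$, the functor $\Phi$ is fully faithful on $\cC$, and $\rho(\fX)=\rk\cC$.}

If all points of $\fX$ lie in $\cC$, then $\Phi$ kills ${}^\perp\cC$. By Proposition 1.7, the inequality $\rho(\fX)\le\rk\cC$ is then automatic.

\stat{Lemma 2.2.}{Let $\fX$ be good.

{\rm(i)} We have $\ker\Phi={}^\perp\cC$, and $\cC$ is the smallest admissible subcategory containing the points of $\fX$. The kernel of $\lambda$ on $K_0(\PP)\otimes\QQ$ is spanned by ${}^\perp\cC$.

{\rm(ii)} The map $\RHom(F',F)\to\RHom_\fX(\Phi F,\Phi F')$ is an isomorphism if $F\in\cC$ or $F'\in\Se^{-1}\cC$. In particular $\eta_F$ is an isomorphism for $F\in\cC$.

{\rm(iii)} Each $\Phi F$ is the image of an object of $\cC$, and also of an object of $\Se^{-1}\cC$.}

\pf We have $\cD=\langle\cC,{}^\perp\cC\rangle=\langle{}^\perp\cC,\Se^{-1}\cC\rangle$, and $\Phi$ kills ${}^\perp\cC$. This gives (iii) and the equality $\ker\Phi={}^\perp\cC$. In (ii), neither side changes if we project the unrestricted argument to $\cC$, and this reduces both cases to full faithfulness on $\cC$. If an admissible $\mathcal B$ contains the points, then ${}^\perp\mathcal B\subset\ker\Phi$, so $\cC\subset\mathcal B$. The statement about $\lambda$ follows from its surjectivity and from $\rho(\fX)=\rk\cC$. \qed

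By (i), if the class $v$ is not rigid, then $\cC$ is not generated by one exceptional object, so $\rk\cC\ge2$.

\stat{Theorem 2.3.}{Suppose that $\fM_t(v)$ is nonempty. If $v$ is rigid, suppose also that $t$ is not a wall. Then $\fM_t(v)$ is good.}

The rigid case is immediate. Any two stable factors $E,E'$ of objects of $\fM_t(v)$ satisfy $\chi(E,E')>0$. By Corollary 1.2 they are isomorphic and exceptional. So $\fM_t(v)=BGL_k$, with the single point $E^{\oplus k}$, and we take $\cC=\langle E\rangle$.

From now until the end of Section 3, $v$ is not rigid. We argue by induction on $\delta(v)$, and assume Theorem 2.3 for all classes with smaller $\delta$.

\subs{b). The weight criterion}

Let $t$ be a wall for $v$, and write $\cP=\cP_{s,t}$ and $\fM=\fM_t(v)$. For a class $w$ in $\cP$, put $x(w)=r(w)/m(w)$ and $\fM_\pm(w)=\fM_{t\pm\epsilon}(w)$, with $\epsilon>0$ small. Write $\fM_\pm=\fM_\pm(v)$.

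Along the family of semicircles of $v$, differentiating (1.1) gives
$$\frac{d}{dt}\theta(w)=t\,m(w)\,\big(x(v)-x(w)\big).$$
Therefore $\fM_-$ consists of the objects of $\fM$ that are semistable in $\cP$ for the slope $x$. Likewise $\fM_+$ consists of those that are semistable for the slope $-x$. We speak of the {\it inner} and the {\it outer} side. The same description holds for every class $w$.

Fix a side. The Harder--Narasimhan filtration in $\cP$ divides $\fM$ into finitely many strata. Under (P2), these are the Kirwan strata of the perturbed weight. An unstable stratum $\fS$ has a type $(w_1,\dots,w_\ell)$, with $\ell\ge2$ and strictly decreasing slopes. Put
$$\fM_i=\fM_\pm(w_i),\qquad \fZ=\fM_1\times\dots\times\fM_\ell.$$
The stack $\fZ$ plays the part of the critical set of the norm square of the moment map.

The numbers $x(w_i)$ are distinct and lie in $[-1/t,1/t]$. By (1.2),
$$\delta(v)=\sum_i\delta(w_i)+2\sum_{i<j}m(w_i)m(w_j)\big(1-t^2x(w_i)x(w_j)\big),$$
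so $\delta(w_i)<\delta(v)$. Thus each $\fM_i$ is good. We denote the objects attached to it by $\cE_i,\Phi_i,\Psi_i,\cC_i$.

For $i<j$ there are no nonzero maps from points of $\fM_i$ to points of $\fM_j$. By Corollary 1.2, $N_{ij}=\RHom(\cE_i,\cE_j)[1]$ is a vector bundle, of rank $n_{ij}=-\chi(w_i,w_j)\ge0$. Put
$$N=\bigoplus_{i<j}N_{ij},\qquad N'=\bigoplus_{i<j}\RHom(\cE_j,\cE_i)[1],\qquad c_k=\sum_{i\le k<j}n_{ij}\quad(1\le k<\ell).$$
The stratum $\fS$ is smooth and irreducible. It is an iterated vector bundle stack over $\fZ$ with graded pieces $N'$, and its normal bundle has graded pieces $N$.

Let $\mathcal G$ be a perfect complex on $\fM$. Filter its local cohomology along $\fS$ by the order of the pole, and then expand along the fibres of $\fS\to\fZ$. This is Teleman's computation [T, Section 2]; see also [TW] and [HL]. It shows that $\RG_\fS(\mathcal G)$ has a filtration with associated graded
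$$\RG\Big(\fZ,\ \mathcal G|_\fZ\otimes\det N\otimes\Sym\big(N\oplus N'^\vee\big)\Big)[-\rk N].\eqno(2.2)$$

Let $\gamma_k$ be the group $\CC^*$ that scales $\cE_{k+1},\dots,\cE_\ell$ and fixes the other $\cE_i$. Only terms of weight zero for every $\gamma_k$ contribute to (2.2). Each summand of $N\oplus N'^\vee$ has weight $0$ or $1$ for every $\gamma_k$, and weight $1$ for at least one of them. So the filtration is finite. The weight of $\gamma_k$ on $\det N$ is $c_k$.

Take $\mathcal G=(\Phi F)^\vee\otimes\cE$. Then
$$\mathcal G|_\fZ=\bigoplus_{i,j}(\Phi_jF)^\vee\otimes\cE_i .\eqno(2.3)$$
On the summand $(i,j)$, the group $\gamma_k$ has weight $-1$ if $i\le k<j$, and nonnegative weight otherwise. We obtain the quantization formula in the form we need.

\stat{Proposition 2.4.}{If $c_k\ge2$ for some $k$, then $\RG_\fS\big((\Phi F)^\vee\otimes\cE\big)=0$ for all $F$. So removing $\fS$ does not change $\Psi$.}

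\subs{c). The remaining strata}

\stat{Lemma 2.5.}{If $i<j$ and $n_{ij}=0$, then $\RHom(\cC_i,\cC_j)=0$, and at least one of $w_i,w_j$ is rigid.}

\pf The points of $\fM_i$ lie in $\ker\Phi_j={}^\perp\cC_j$. So $\cC_i\subset{}^\perp\cC_j$ by Lemma 2.2, and $\rk\cC_i+\rk\cC_j\le3$. \qed

\stat{Lemma 2.6.}{Suppose that $c_k\le1$ for all $k$. Then one of the following holds.

{\rm(a)} $\ell=2$ and $n_{12}=0$.

{\rm(b)} $\ell=2$ and $n_{12}=1$.

{\rm(c)} $\ell=3$, $n_{13}=1$, $n_{12}=n_{23}=0$, and $w_1,w_3$ are rigid.

\noindent On the outer side, in case {\rm(b)}, at least one of $w_1,w_2$ is rigid.}

\pf The classes with $\theta=0$ span a plane. So for $i<j<k$ we have $w_j=\alpha w_i+\beta w_k$ with $\alpha,\beta>0$. Pairing with $w_i$ and with $w_k$ gives
$$\alpha\,\chi(w_i,w_i)=\beta n_{ik}-n_{ij},\qquad \beta\,\chi(w_k,w_k)=\alpha n_{ik}-n_{jk}.\eqno(2.4)$$
If $n_{ik}=0$, then neither $w_i$ nor $w_k$ is rigid, contrary to Lemma 2.5. So $n_{ik}\ge1$ whenever $k\ge i+2$. If $\ell\ge4$, this gives $c_1\ge2$. If $\ell=3$, it gives the stated values of the $n_{ij}$, and (2.4) shows that $w_1$ and $w_3$ are rigid.

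Finally, take $\ell=2$ on the outer side, with neither class rigid. By (1.2), $\sqrt{1+t^2}\,|r(w_i)|\le m(w_i)$. Also $r(w_1)m(w_2)-r(w_2)m(w_1)$ is a negative integer. So (1.2) gives $\chi(w_1,w_2)\le-3/2$, and $n_{12}\ne1$. \qed

A stratum of type (a) is open. Those of types (b) and (c) have codimension one, and we call them {\it divisorial}. Every other unstable stratum has codimension at least two.

\subs{d). Divisorial strata}

Let $\fS$ be divisorial, with closure $D$. Then $N$ is the line bundle $N_{1\ell}$, and it is the restriction of $\cO(D)$ to $\fZ$. Beilinson's resolution of the diagonal expresses $\RHom(\cE_1,\cE_\ell)$ through external tensor products. Taking determinants, we can write
$$N_{1\ell}=\cL_1^\vee\boxtimes\cL_\ell$$
with line bundles on $\fM_1$ and $\fM_\ell$. Restricting to points $E_\ell\in\fM_\ell$ and $E_1\in\fM_1$, we find
$$\cL_1\cong\Phi_1(\Se^{-1}E_\ell[1]),\qquad \cL_\ell\cong\Phi_\ell(E_1[-1]).$$
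By Lemma 2.2, there are objects $X\in\cC_1$ and $X'\in\Se^{-1}\cC_\ell$ with $\Phi_1X=\cL_1$ and $\Phi_\ell X'=\cL_\ell$. They are exceptional, because $\RG(\fM_i,\cO)=\CC$. Lemma 2.2 also gives
$$X=\RG(\fM_1,\cL_1^\vee\otimes\cE_1),\qquad \RHom(X',F)=\RG\big(\fM_\ell,(\Phi_\ell F)^\vee\otimes\cL_\ell\big).\eqno(2.5)$$
We have $\RHom(\Se^{-1}\cE_\ell,\cE_1)=\RHom(\cE_1,\cE_\ell)^\vee=(\cL_1\boxtimes\cL_\ell^\vee)[1]$. Substituting this in (2.5) yields
$$\Phi_\ell X=\cL_\ell[-1],\qquad \Phi_1X'=\cL_1[1].\eqno(2.6)$$

All the $c_k$ equal one. So in (2.2) only the summand $(1,\ell)$ of (2.3) and the term $\Sym^0$ survive. By (2.5),
$$\RG_\fS\big((\Phi F)^\vee\otimes\cE\big)\cong X\otimes\RHom(X',F)[-1].\eqno(2.7)$$

\stat{Lemma 2.7.}{Let $\fM_\pm$ be the semistable locus on the chosen side. If $w_1$ is rigid, then all its points lie in $X^\perp$. If $w_\ell$ is rigid, then they all lie in $X'^\perp$.}

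\pf Since $n_{1\ell}=1$, the classes $w_1$ and $w_\ell$ are primitive. If $w_1$ is rigid, it is the class of an exceptional object $E_1$, and $X$ is a shift of $E_1$. For $V\in\fM_\pm$ we have $\Hom(E_1,V)=0$ by comparing slopes, and $\chi(E_1,V)=1-c_1=0$. So $\RHom(E_1,V)=0$. If $w_\ell$ is rigid, then $X'$ is a shift of $\Se^{-1}E_\ell$, and $\RHom(V,E_\ell)=0$ in the same way. \qed

Let $\fU$ be the dense open stratum on the chosen side. It is $\fM_\pm$ if that is nonempty, and a stratum of type (a) otherwise.

\stat{Proposition 2.8.}{There are two possibilities.

{\rm(i)} There is no divisorial stratum. Then $\Psi_\fM=\Psi_\fU$ and $\rho(\fM)=\rho(\fU)$.

{\rm(ii)} There is exactly one divisorial stratum. Then $\rho(\fM)=3$ and $\rho(\fU)=2$, and there is a triangle
$$\Psi_\fM F\longrightarrow\Psi_\fU F\longrightarrow X\otimes\RHom(X',F).\eqno(2.8)$$}

\pf We claim that $H^0(\fU,\cO)=\CC$ and $\rho(\fU)\ge2$. For $\fM_\pm$ this is Proposition 1.7. For a stratum of type (a), the first claim follows from the weights of $\gamma_1$. The second holds because $\fU\to\fZ$ has a section, so that $\Pic\fZ$ injects into $\Pic\fU$.

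By the first claim, the prime divisors in $\fM\setminus\fU$ are independent in $\Pic\fM$. Their number is thus $\rho(\fM)-\rho(\fU)\le3-2$. The rest follows from Proposition 2.4, Lemma 2.6 and (2.7). \qed

\sect{\S 3. Proof of Theorem 2.3}

By Corollary 1.2, $\fM_t(v)$ is empty for $t<1/2$. We go through the walls in increasing order, as in [ABCH], [LZ] and [Bo]. It is enough to prove the following at each wall: if $\fM_-$ is empty or good, then $\fM$ is good, and $\fM_+$ is empty or good.

In a) we treat an open unstable stratum. In b) we pass from the inner side to the wall, and in c) from the wall to the outer side.

\subs{a). An open unstable stratum}

\stat{Proposition 3.1.}{A stratum $\fS$ of type {\rm(a)} is good, with $\cC=\langle\cC_2,\cC_1\rangle$.}

\pf By Lemma 2.5 this subcategory is admissible. It contains every point of $\fS$, and $\rho(\fS)\ge\rho(\fM_1)+\rho(\fM_2)=\rk\cC$. It remains to show that $\eta_F$ is an isomorphism for $F\in\cC_1$ and for $F\in\cC_2$.

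On $\fS$ there is a triangle
$$\cE_1\to\cE\to\cE_2\xrightarrow{\ e\ }\cE_1[1].$$
The direct image of $\cO_\fS$ on $\fZ$ is $\Sym(N'^\vee)$, where $N'^\vee=\RHom(\cE_2,\cE_1)^\vee[-1]$ has $\gamma_1$-weight one. The class $e$ is the tautological linear function. A complex of positive weight pulled back from $\fZ$ has no cohomology on $\fS$, and one of weight zero has the same cohomology as on $\fZ$. In particular $(\Phi_1F)^\vee\otimes\cE_2$ has no cohomology.

If $F\in\cC_1$, then $\Phi_2F=0$. Hence
$$\Psi F\cong\RG\big(\fS,(\Phi_1F)^\vee\otimes\cE_1\big)=\Psi_1F,$$
compatibly with the maps $\eta$. So $\eta_F$ is an isomorphism.

Now let $F\in\cC_2$, and let $\pi:\fS\to\fM_1$ be the projection. The complex $(\Phi F)^\vee$ is the fibre of the map $(\Phi_1F)^\vee\to(\Phi_2F)^\vee[1]$ induced by $e$. Applying $R\pi_*$ to this map gives, at a point $E_1$, the dual of composition,
$$\RHom(F,E_1)^\vee\longrightarrow\RG\big(\fM_2,\RHom(F,\cE_2)^\vee\otimes\RHom(\cE_2,E_1)^\vee\big).$$
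By Serre duality this is obtained by applying $\RHom(\Se^{-1}E_1,-)$ to $F\to\Psi_2F$. So it is an isomorphism, and $R\pi_*(\Phi F)^\vee=0$. Thus $(\Phi F)^\vee\otimes\cE_1$ has no cohomology, and
$$\Psi F\cong\RG\big(\fS,(\Phi F)^\vee\otimes\cE_2\big)\cong\RG\big(\fS,(\Phi_2F)^\vee\otimes\cE_2\big)=\Psi_2F,$$
again compatibly with the maps $\eta$. \qed

\subs{b). From the inner side to the wall}

Let $\fU$ be the open stratum on the inner side. It is good, by hypothesis or by Proposition 3.1. Let $\cC$ be its subcategory.

Suppose first that we are in case (i) of Proposition 2.8. For $F\in{}^\perp\cC$ we have $\Psi_\fM F=\Psi_\fU F=0$, so $\Phi_\fM F=0$ by (2.1). Hence the points of $\fM$ lie in $\cC$, and $\fM$ is good with the same $\cC$.

Suppose now that we are in case (ii). Then $\rk\cC=2$, so $\cC=X_0^\perp$ for an exceptional object $X_0$.

\stat{Lemma 3.2.}{In this case $\fU=\fM_-$.}

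\pf Otherwise $\fU$ has type (a). Since $\rk\cC=2$, both its factors are rigid, and its type is $(k_1[E_1],k_2[E_2])$ with $E_1,E_2$ exceptional. We have $\chi(E_1,E_2)=0$ and $x(E_1)>x(E_2)$. So $\chi(E_2,E_1)<0$ by (1.2).

Let $V\in\cP$ be semistable for the slope $x$. If $x(V)>x(E_1)$, then $[V]=\alpha[E_1]-\beta[E_2]$ with $\alpha,\beta>0$. Then $\chi(V,E_1)>0$, so $\Hom(V,E_1)\ne0$, which is impossible. If $x(V)<x(E_2)$, we get $\chi(E_2,V)>0$ in the same way, which is impossible too.

So all slopes lie in $[x(E_2),x(E_1)]$, and the Harder--Narasimhan polygon of $\fU$ is the highest possible. Polygons can only rise under specialization. Hence $\fU=\fM$, which contradicts the existence of a divisorial stratum. \qed

\stat{Lemma 3.3.}{Both $X$ and $X'$ are shifts of $X_0$.}

\pf Let $(w_1,\dots,w_\ell)$ be the type of the divisorial stratum. If $w_1$ and $w_\ell$ are rigid, then $X,X'\in\ker\Phi_\fU=\langle X_0\rangle$ by Lemma 2.7, and we are done. Otherwise $\ell=2$, and one of the two primitive classes $w_1,w_2$ is not rigid. Call it $w$.

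We first show, by an argument of Schofield [S], that a general point $V$ of $\fM_-(w)$ is simple in $\cP$. If not, there is a class $u$ such that the general $V$ has a proper nonzero subobject $U$ of class $u$. By Corollary 1.2, the stack of such pairs has dimension $\dim\fM_t(w)+\chi(u,w-u)$. It is representable and dominant over $\fM_t(w)$, so $\chi(u,w-u)\ge0$.

On the other hand, $V$ is stable on the inner side, since $w$ is primitive. So ${\rm End}\,V=\CC$, which forces $\Hom(V/U,U)=0$ and $\Ext^1(V/U,U)\ne0$. Thus $\chi(w-u,u)<0$. By (1.2) we get $x(u)>x(w-u)$, contradicting stability. It follows that $\fM_-(w)\to M_t(w)$ has an image of dimension $1-\chi(w,w)>0$.

Next we show that $\lambda:K_0(\PP)\otimes\QQ\to\Pic(\fZ)\otimes\QQ$ is injective. If $\lambda(y)$ is trivial on $\fZ$, then the two scalar groups act trivially on it, so $\chi(y,w_1)=\chi(y,w_2)=0$. Hence $\chi(y,-)$ is a multiple of $\theta$. If $y\ne0$, then by (P2) the restriction of $\lambda(y)$ to $\fM_-(w)$ is a nonzero multiple of the pull-back of an ample class on $M_t(w)$. By the preceding paragraph this is not trivial. So $y=0$.

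By Proposition 1.7, $\cO(D)=\lambda(y)$ for some rational class $y$. By (2.6), the three classes $y$, $[X']$ and $-[X]$ all have image $\cL_1^\vee\boxtimes\cL_2$ in $\Pic(\fZ)\otimes\QQ$. They are therefore equal. Since $\cO(D)$ is trivial on $\fU$, Lemma 2.2(i) shows that $y$ is a multiple of $[X_0]$. Exceptional classes are primitive, and they determine the object up to shift. \qed

For $F\in X_0^\perp$, the last term of (2.8) vanishes. So $\eta_F:F\to\Psi_\fM F\cong\Psi_\fU F$ is an isomorphism.

For $F=X_0$ we have $\Psi_\fU X_0=0$, and (2.8) shows that $\Psi_\fM X_0$ is a shift of $X_0$. In particular $\Phi_\fM X_0\ne0$, so $\eta_{X_0}\ne0$. A nonzero map from an exceptional object to a shift of itself is an isomorphism.

Thus $\Phi_\fM$ is fully faithful on $\cD=\langle X_0^\perp,X_0\rangle$. Since $\rho(\fM)=3$, the stack $\fM$ is good.

\subs{c). From the wall to the outer side}

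Suppose that $\fM_+$ is nonempty, and apply Proposition 2.8 with $\fU=\fM_+$. In case (i), $\fM_+$ is good with the same subcategory as $\fM$.

In case (ii), $\rho(\fM)=3$. So the subcategory of $\fM$ is $\cD$, and (2.8) becomes
$$F\xrightarrow{\ \eta_F\ }\Psi_\fU F\longrightarrow X\otimes\RHom(X',F).\eqno(3.1)$$
By Lemma 2.6, one of $w_1,w_\ell$ is rigid.

If $w_\ell$ is rigid, put $\cC=X'^\perp$. It contains the points of $\fU$ by Lemma 2.7, and $\eta_F$ is an isomorphism for $F\in\cC$ by (3.1).

If $w_1$ is rigid, put $\cC=X^\perp$, which again contains the points of $\fU$. For $F\in\cC$, the functor $\RHom(X,-)$ kills $F$. It also kills $\Psi_\fU F$, by (2.1). So it kills the last term of (3.1), which must therefore vanish.

In both cases $\rk\cC=2=\rho(\fU)$, so $\fM_+$ is good. This completes the proof of Theorem 2.3. \qed

\sect{\S 4. Proof of Theorems 0.1 and 0.2}

\subs{a). Proof of Theorem 0.1}

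Take $t\gg0$. By (P3), $\fM_t(v)=M\times B\CC^*$. So $\rho(\fM_t(v))$ is the Picard number of $M$ plus one. Complexes of weight one on this stack form the category $D^b(M)$, and $\Phi_\cE(F)=\Phi(F^\vee)$.

Let $\cC$ be the subcategory given by Theorem 2.3. If the Picard number is two, then $\rk\cC=3$. So $\cC=\cD$, and $\Phi_\cE$ is fully faithful. If it is one, then $\cC=X^\perp$ for an exceptional bundle $X$. By Lemma 2.2 the kernel of $\Phi_\cE$ is generated by $X^\vee$, and $\Phi_\cE$ is fully faithful on the quotient. \qed

\subs{b). Proof of Theorem 0.2}

For the cohomology of $T_M$ we follow [BFR]. By Theorem 0.1 and the K\"unneth formula, the functor
$${\rm id}\boxtimes\Phi_\cE:D^b(\PP\times\PP)\to D^b(\PP\times M)$$
is fully faithful. It sends the structure sheaf of the diagonal to $\cE$. Hence $\Ext^n(\cE,\cE)$ is the Hochschild cohomology of $\PP$, which equals $H^0(\PP,\Lambda^nT_{\PP})$.

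The relative Ext sheaves of $\cE$ with itself over $M$ are $\cO_M$ in degree zero and $T_M$ in degree one, and the others vanish by Corollary 1.2. Since $H^{>0}(M,\cO)=0$, we get
$$H^i(M,T_M)\cong H^0(\PP,\Lambda^{i+1}T_{\PP})\qquad(i\ge0).$$
This gives (0.2), the vanishing for $i\ge2$, and the assertion about the Kuranishi space.

For the last statement, write $A$ as the path algebra of the quiver with vertices $1,2,3$ and a three-dimensional space $W$ of arrows from each vertex to the next, modulo a six-dimensional space of relations $I\subset W\otimes W$. Varying $I$ gives the noncommutative planes of [BoP].

Choose $t\gg0$ such that $\theta$ vanishes on no proper nonzero subvector of the dimension vector of $v$. This is possible because $v$ is primitive. Let $\cN$ be the smooth projective moduli space of stable representations of the quiver without relations, for this weight. Each six-dimensional $I'\subset W\otimes W$ defines a section of $I'^*\otimes\cU_1^\vee\otimes\cU_3$ on $\cN$. Its zero scheme $M_{I'}$ is the moduli space of stable modules for the relations $I'$, and $M_I=M$.

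For $I'=I$, the cokernel of the differential of this section at a point $V$ is $\Ext^2(V,V)=0$. So the $M_{I'}$ form a smooth projective family for $I'$ near $I$, and the normal bundle of $M$ in $\cN$ is $\nu=I^*\otimes\cU_1^\vee\otimes\cU_3$.

By Theorem 0.1, the bundles $\cU_i^\vee\otimes\cU_j$ have no higher cohomology on $M$, and $H^0(M,\cU_1^\vee\otimes\cU_3)=(W\otimes W)/I$. Thus $H^0(M,\nu)$ is the tangent space at $I$ to the Grassmannian of relations. The Kodaira--Spencer map of the family is the connecting map $H^0(M,\nu)\to H^1(M,T_M)$. The exact sequence
$$0\to\cO\to\bigoplus_{i=1}^3\cU_i^\vee\otimes\cU_i\to\bigoplus_{i=1}^2W^*\otimes\cU_i^\vee\otimes\cU_{i+1}\to T_\cN|_M\to0$$
shows that $H^1(M,T_\cN|_M)=0$. So the Kodaira--Spencer map is onto. By the completeness theorem of Kodaira and Spencer, every small deformation of $M$ is one of the $M_{I'}$. \qed

\noindent{\bf Remark 4.1.} Only a) and the choice of $t\gg0$ in b) refer to Gieseker stability. By Theorem 2.3, the same proofs apply to $M_t(v)$ whenever $v$ is primitive, $t$ is not a wall, and $\dim M_t(v)>0$. The induction uses $\rk K_0(\PP)=3$ in Lemma 2.5 and Proposition 2.8, and we make no claim about other del Pezzo surfaces.

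\sect{References}

{\small
\parindent=0pt \parskip=3pt

[ABCH] D. Arcara, A. Bertram, I. Coskun and J. Huizenga, The minimal model program for the Hilbert scheme of points on $\PP$ and Bridgeland stability. {\it Adv. Math.} 235 (2013), 580--626.

[BBFPR] P. Belmans, A.-M. Brecan, H. Franzen, G. Petrella and M. Reineke, Rigidity and Schofield's partial tilting conjecture for quiver moduli. {\it J. \'Ec. polytech. Math.} 12 (2025), 1345--1379.

[BFR] P. Belmans, L. Fu and T. Raedschelders, Hilbert squares: derived categories and deformations. {\it Selecta Math.} 25 (2019), Paper 37.

[BP] P. Belmans and G. Petrella, Ample stability implies rigidity for quiver moduli. {\it Preprint}, arXiv:2610.03302.

[BoP] A. Bondal and A. Polishchuk, Homological properties of associative algebras: the method of helices. {\it Russian Acad. Sci. Izv. Math.} 42 (1994), 219--260.

[Bo] P. Bousseau, Scattering diagrams, stability conditions, and curve counting on $\PP$. {\it J. Algebraic Geom.} 31 (2022), 593--686.

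[Br] M. Braverman, Cohomology of the Mumford quotient. In {\it Quantization of Singular Symplectic Quotients}, Progr. Math. 198, Birkh\"auser, 2001.

[D] J.-M. Dr\'ezet, Groupe de Picard des vari\'et\'es de modules de faisceaux semi-stables sur $\mathbb P_2(\CC)$. {\it Ann. Inst. Fourier} 38 (1988), 105--168.

[ES] G. Ellingsrud and S. A. Str{\o}mme, Towards the Chow ring of the Hilbert scheme of $\PP$. {\it J. Reine Angew. Math.} 441 (1993), 33--44.

[ER] J. Engel and M. Reineke, Smooth models of quiver moduli. {\it Math. Z.} 262 (2009), 817--848.

[GR] A. Gorodentsev and A. Rudakov, Exceptional vector bundles on projective spaces. {\it Duke Math. J.} 54 (1987), 115--130.

[HL] D. Halpern-Leistner, The derived category of a GIT quotient. {\it J. Amer. Math. Soc.} 28 (2015), 871--912.

[H] N. Hitchin, Deformations of holomorphic Poisson manifolds. {\it Mosc. Math. J.} 12 (2012), 567--591.

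[K] A. King, Moduli of representations of finite-dimensional algebras. {\it Quart. J. Math.} 45 (1994), 515--530.

[KW] A. King and C. Walter, On Chow rings of fine moduli spaces of modules. {\it J. Reine Angew. Math.} 461 (1995), 179--187.

[KS] A. Krug and P. Sosna, On the derived category of the Hilbert scheme of points on an Enriques surface. {\it Selecta Math.} 21 (2015), 1339--1360.

[LM] K.-S. Lee and H.-B. Moon, Derived category and ACM bundles of moduli space of vector bundles on a curve. {\it Forum Math. Sigma} 11 (2023), e81.

[LP] J. Le Potier, Faisceaux semi-stables de dimension 1 sur le plan projectif. {\it Rev. Roumaine Math. Pures Appl.} 38 (1993), 635--678.

[LZ] C. Li and X. Zhao, Birational models of moduli spaces of coherent sheaves on the projective plane. {\it Geom. Topol.} 23 (2019), 347--426.

[MS] E. Macr\`{\i} and B. Schmidt, Lectures on Bridgeland stability. In {\it Moduli of Curves}, Lect. Notes Unione Mat. Ital. 21, Springer, 2017.

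[NR] M. S. Narasimhan and S. Ramanan, Deformations of the moduli space of vector bundles over an algebraic curve. {\it Ann. of Math.} 101 (1975), 391--417.

[NS] T. Nevins and J. T. Stafford, Sklyanin algebras and Hilbert schemes of points. {\it Adv. Math.} 210 (2007), 405--478.

[P] D. Pirozhkov, Admissible subcategories of del Pezzo surfaces. {\it Adv. Math.} 424 (2023), 109046.

[R] F. Reede, The Fourier--Mukai transform of a universal family of stable vector bundles. {\it Internat. J. Math.} 32 (2021), 2150007.

[S] A. Schofield, General representations of quivers. {\it Proc. London Math. Soc.} 65 (1992), 46--64.

[T] C. Teleman, The quantization conjecture revisited. {\it Ann. of Math.} 152 (2000), 1--43.

[TW] C. Teleman and C. Woodward, The index formula for the moduli of $G$-bundles on a curve. {\it Ann. of Math.} 170 (2009), 495--527.

[TZ] Y. Tian and W. Zhang, An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg. {\it Invent. Math.} 132 (1998), 229--259.

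[W] M. Woolf, Nef and effective cones on the moduli space of torsion sheaves on the projective plane. {\it Preprint}, arXiv:1305.1465.

[Z] W. Zhang, Holomorphic quantization formula in singular reduction. {\it Commun. Contemp. Math.} 1 (1999), 281--293.
}

\end{document}
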